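\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\Sp}{\mathbb S}
\newcommand{\II}{\mathrm{II}}
\newcommand{\Lie}{\mathcal L}
\newcommand{\Y}{\mathcal Y}
\newcommand{\J}{\mathbf J}
\newcommand{\sS}{\mathsf S}
\DeclareMathOperator{\Sc}{Sc}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\title[The Miao--Tam volume functional]{Saddle points and volume comparison for the Miao--Tam functional}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the volume functional on the metrics with prescribed constant scalar curvature and prescribed boundary metric on a compact manifold of dimension \(n\ge3\). Miao and Tam proved that Euclidean balls, and small spherical and hyperbolic balls, are saddle points when \(3\le n\le5\). We prove that in every dimension every critical metric is a saddle point of infinite index and coindex. On a geodesic ball of any radius in Euclidean space, hyperbolic space or an open hemisphere, we find the optimal lower bound for the second variation in terms of the linearized mean curvature of the boundary. We also prove that such a ball has the least volume among nearby metrics with no smaller scalar curvature, the same boundary area, and constant boundary mean curvature.

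\medskip
\noindent{\it {\bf Key words:} Volume functional, Scalar curvature, Second variation, Volume comparison.}
\end{abstract}

\maketitle

\section{Introduction}

How much the scalar curvature says about volume is a basic question in Riemannian geometry. On a closed manifold, Einstein metrics of negative scalar curvature are the critical points of the volume among metrics with the same constant scalar curvature. Miao--Tam \cite{MT09} set up the corresponding problem on manifolds with boundary. Once the critical points are described, one wants to know whether any of them minimizes or maximizes the volume, at least locally.

Let \(M\) be a compact connected manifold of dimension \(n\ge3\) with nonempty boundary \(\Sigma\), and put \(m=n-1\). Given \(K\in\mathbb R\) and a metric \(\gamma\) on \(\Sigma\), we consider the volume \(V(g)\) on the set of smooth metrics
\[
\mathcal M_\gamma^K=\bigl\{g:\ \Sc_g=K,\quad g|_{T\Sigma}=\gamma,\quad \lambda_1^{\rm Dir}(-m\Delta_g-K)>0\bigr\}.
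\]
Here \(\Sc\) is the scalar curvature. The eigenvalue condition, which is the one used in \cite{MT09}, is automatic for \(K\le0\). Miao--Tam proved that \(g\in\mathcal M_\gamma^K\) is critical for \(V\) if and only if there is a smooth function \(\lambda\) with
\begin{equation}\label{eq:MT}
L^*\lambda:=-(\Delta\lambda)g+\nabla^2\lambda-\lambda\Ric=m\,g\quad\text{in }M,
\qquad \lambda=0\quad\text{on }\Sigma .
\end{equation}
(Their potential is \(\lambda/m\).) The basic examples are the geodesic balls in \(\mathbb R^n\), in \(\mathbb H^n\), and in an open hemisphere. For other examples and classification results see \cite{MT11}. Corvino--Eichmair--Miao \cite{CEM13} showed that equations of this type are the obstruction to deforming scalar curvature and volume simultaneously, and Yuan \cite{Yuan23} proved a volume comparison on small geodesic balls of such metrics.

We are concerned with the type of the critical points. In \cite{MT09} it is shown that Euclidean balls, and sufficiently small spherical and hyperbolic balls, are saddle points if \(3\le n\le5\). As far as we know, the question has remained open for \(n\ge6\), for large balls, and for general critical metrics. We settle all these cases.

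The difficulty is that the admissible variations satisfy both a differential constraint in \(M\) and a pointwise constraint on \(\Sigma\), while the principal part of the Hessian carries the weight \(\lambda\), which vanishes on \(\Sigma\). The simplest variations which decrease the volume of the Euclidean ball stop doing so at \(n=6\); see Remark~\ref{rem:six}.

We treat the problem with a Lagrangian that is stationary under all variations of the metric. Its Hessian can then be evaluated on Lie derivatives along vector fields that move the boundary, a type of variation used by Brendle--Marques--Neves \cite{BMN11} on the hemisphere. This produces the negative directions. On a geodesic ball we use the same freedom to make all concentric spheres have constant mean curvature, and what remains of the Hessian is a sum of nonnegative terms. That computation is modelled on the monotonicity of the Hawking mass along constant mean curvature spheres in dimension three; see Bray \cite{Bray97} and, in a perturbative setting, Ambrozio \cite{Amb15}. In higher dimensions the Gauss--Bonnet theorem is not available. We show that the resulting error is dominated by a term coming from the lapse.

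We write \(\delta\Sc(h)\) and \(\delta H(h)\) for the linearizations at \(g\) of the scalar curvature and of the mean curvature \(H=\tr\II\) of \(\Sigma\), taken with respect to the outer normal \(\nu\). Set
\[
\mathcal T_g=\{h:\ \delta\Sc(h)=0,\ h|_{T\Sigma}=0\},
\qquad
\mathcal D_g=\{\Lie_Xg:\ X|_\Sigma=0\}\subset\mathcal T_g .
\]
Every \(h\in\mathcal T_g\) is the velocity at \(t=0\) of a smooth path \(g_t\) in \(\mathcal M_\gamma^K\). If \(g\) is critical, then \(Q(h):=\frac{d^2}{dt^2}V(g_t)|_{t=0}\) depends only on \(h\); see Subsection~\ref{sub:second}.

\begin{theorem}\label{thm:saddle}
Let \(n\ge3\) and let \(g\in\mathcal M_\gamma^K\) be critical. Then \(Q\) is negative definite on subspaces of \(\mathcal T_g\) of arbitrarily large dimension, and positive definite on subspaces of arbitrarily large dimension. In particular, \(V\) has no local minimum and no local maximum on \(\mathcal M^K_\gamma\) in the \(C^\infty\) topology.
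\end{theorem}

Now let \((B,g)\) be a closed geodesic ball of radius \(R\) in the simply connected space form of curvature \(\kappa\), with \(R<\pi/(2\sqrt\kappa)\) if \(\kappa>0\). Thus \(K=nm\kappa\). Let \(\Y_\ell\) be the space of spherical harmonics of degree \(\ell\), and let
\[
J=-\Delta_\Sigma-\Ric(\nu,\nu)-|\II|^2
\]
be the Jacobi operator of \(\Sigma\). It has kernel \(\Y_1\) and is positive on \((\Y_0\oplus\Y_1)^\perp\). For \(h\in\mathcal T_g\) we will see that \(\delta H(h)=J\eta_h\) for a unique \(\eta_h\perp\Y_0\oplus\Y_1\).

\begin{theorem}\label{thm:ball}
On \((B,g)\), for all \(h\in\mathcal T_g\),
\begin{equation}\label{eq:sharp}
Q(h)\ge-\frac1H\int_\Sigma\eta_h\,J\eta_h ,
\end{equation}
with equality if and only if \(h\in\mathcal D_g\). For every smooth \(\eta\perp\Y_0\oplus\Y_1\),
\begin{equation}\label{eq:inf}
\inf\{Q(h):\ h\in\mathcal T_g,\ \eta_h=\eta\}=-\frac1H\int_\Sigma\eta\,J\eta .
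\end{equation}
The kernel of \(Q\) on \(\mathcal T_g\) is \(\mathcal D_g\).
\end{theorem}

Thus every harmonic of degree at least two gives a negative direction, and the volume cannot decrease to second order unless the mean curvature changes. The last statement has a nonlinear form.

\begin{theorem}\label{thm:comparison}
There is a \(C^\infty\) neighbourhood of \(g\) in the space of metrics on \(B\) with the following property. Let \(\tilde g\) belong to it, and suppose that \(\Sc_{\tilde g}\ge K\), that \(|\Sigma|_{\tilde g}=|\Sigma|_g\), and that \(\Sigma\) has constant mean curvature \(\tilde H\) in \(\tilde g\). Then
\[
V(\tilde g)\ge V(g)\qquad\text{and}\qquad \tilde H\le H .
\]
If equality holds in either inequality, then \((B,\tilde g)\) is isometric to \((B,g)\).
\end{theorem}

\begin{remark}
For \(n=3\), the inequality \(\tilde H\le H\) says that \(\Sigma\) has nonnegative Hawking mass. The closest earlier results in that dimension are the inequality of Christodoulou--Yau \cite{CY88} for stable spheres, its rigidity for nearly round spheres by Sun \cite{Sun18}, and the isoperimetric comparison of Shi \cite{Shi16}. Theorem~\ref{thm:comparison} holds in all dimensions, but it is local, and we do not estimate the size of the neighbourhood.
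\end{remark}

\section{Reduction to a family of spheres}

\subsection{Critical metrics and second variation}\label{sub:second}
Let \(g\in\mathcal M_\gamma^K\). We recall that
\begin{equation}\label{eq:lin}
\begin{aligned}
\delta\Sc(h)&=\dv\dv h-\Delta\tr h-\langle\Ric,h\rangle,\\
2\,\delta H(h)&=(d\tr h-\dv h)(\nu)-\dv_\Sigma\bigl(h(\nu,\cdot)|_{T\Sigma}\bigr)-\langle\II,h\rangle .
\end{aligned}
\end{equation}
In particular,
\begin{equation}\label{eq:conf}
\delta\Sc(2ug)=-2(m\Delta u+Ku),\qquad \delta H(2ug)=m\,\partial_\nu u-Hu .
\end{equation}
For \(h\in\mathcal T_g\), the implicit function theorem therefore gives functions \(\varphi_t\) vanishing on \(\Sigma\), with \(\varphi_t=O(t^2)\), such that \(e^{2\varphi_t}(g+th)\in\mathcal M_\gamma^K\). So \(h\) is tangent to a smooth path in \(\mathcal M_\gamma^K\). Integration by parts in \eqref{eq:lin} gives, for all \(f\) and \(h\),
\begin{equation}\label{eq:green}
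\int_M f\,\delta\Sc(h)-\langle L^*f,h\rangle
=\int_\Sigma -2f\,\delta H(h)-f\langle\II,h\rangle+\partial_\nu f\,\tr_\Sigma h .
\end{equation}

Assume now that \(g\) is critical. The trace of \eqref{eq:MT} is \(-m\Delta\lambda-K\lambda=nm\). By the eigenvalue condition and Hopf's lemma, \(\lambda>0\) in the interior and \(\tau:=-\partial_\nu\lambda>0\). Along \(\Sigma\), \eqref{eq:MT} reduces to \(\nabla^2\lambda=-g\). Hence \(\tau\) is locally constant and
\begin{equation}\label{eq:umb}
\II=\gamma/\tau,\qquad H=m/\tau .
\end{equation}
For an arbitrary metric \(\tilde g\), define
\[
\mathcal F(\tilde g)=V(\tilde g)-\int_\Sigma\frac1H\,dA_{\tilde g}-\frac1{2m}\int_M\lambda\,(\Sc_{\tilde g}-K)\,dV_g ,
\]
where \(H\) and \(\lambda\) are those of \(g\). By \eqref{eq:green} with \(f=\lambda\), the differential of \(\mathcal F\) at \(g\) vanishes on all symmetric tensors. Since \(\mathcal F-V\) is constant on \(\mathcal M_\gamma^K\), the form \(Q\) is the restriction to \(\mathcal T_g\) of the Hessian of \(\mathcal F\). We denote this Hessian by \(Q\) as well. One integration by parts, using \(\lambda|_\Sigma=0\), and the trace inequality give
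\begin{equation}\label{eq:bounded}
|Q(h_1,h_2)|\le C\|h_1\|_{H^1(M)}\|h_2\|_{H^1(M)} .
\end{equation}

\begin{lemma}\label{lem:lie}
Let \(\delta\Sc(h)=0\), let \(X\) be a vector field on \(M\), and put \(\eta=\langle X,\nu\rangle\). Then
\begin{equation}\label{eq:lie}
Q(h+\Lie_Xg)=Q(h)-\int_\Sigma\frac\eta H\,\bigl(J\eta+2\,\delta H(h)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Since \(H\) is locally constant, for every metric \(\tilde g\) we have
\[
d\mathcal F_{\tilde g}(\Lie_X\tilde g)
=\int_\Sigma\Bigl(1-\frac{H_{\tilde g}}H\Bigr)\tilde g(X,\nu_{\tilde g})\,dA_{\tilde g}
-\frac1{2m}\int_M\lambda\,X(\Sc_{\tilde g})\,dV_g .
\]
Take \(\tilde g=g+th\) and differentiate at \(t=0\). As \(d\mathcal F_g=0\), we get
\(Q(h,\Lie_Xg)=-\int_\Sigma H^{-1}\eta\,\delta H(h)\).
This also applies with \(\Lie_Xg\) in place of \(h\), because \(\delta\Sc(\Lie_Xg)=0\). Since \(\delta H(\Lie_Xg)=J\eta\), the lemma follows.
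\end{proof}

\subsection{The polar model}
On the geodesic ball \(B\) with centre \(o\), write
\[
g=dr^2+s(r)^2\sigma,\qquad s''=-\kappa s,\quad s(0)=0,\quad s'(0)=1,\qquad c:=s',
\]
where \(\sigma\) is the unit round metric on \(\Sp^m\). Then \(c>0\) on \([0,R]\), \(c^2+\kappa s^2=1\), and
\begin{equation}\label{eq:lambda}
\lambda(r)=\frac1{c(R)}\int_r^Rs,\qquad
\Bigl(\frac\lambda c\Bigr)'=-\frac s{c^2},\qquad
\Bigl(\frac sc\Bigr)'=\frac1{c^2}.
\end{equation}
Let \(\omega=|\Sp^m|\), let \(D\) be the connection of \(\sigma\), and put \(\J=-\Delta_\sigma-m\). The sphere \(S_r\) of radius \(r\) has mean curvature \(mc/s\) and Jacobi operator \(s^{-2}\J\). Integrals with no domain indicated are over \((\Sp^m,\sigma)\).

For a foliation of a Riemannian \(n\)-manifold with lapse \(N\) and leaves of mean curvature \(\mathcal H\), the Gauss equation and the variation formula for the mean curvature give
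\begin{equation}\label{eq:gauss}
\Sc=\Sc_{\rm leaf}-\frac{2\Delta_{\rm leaf}N}N-2\,\partial_\nu\mathcal H-\frac nm\mathcal H^2-|\mathring\II|^2 ,
\end{equation}
where the circle denotes the trace-free part. Suppose that the leaves are labelled by \(r\), that \(\mathcal H=mc/s\), that the leaf metric is \(s^2(\sigma+b)\), and that \(N=1+\alpha\). Then \eqref{eq:gauss} becomes
\begin{equation}\label{eq:G}
s^2\bigl(\Sc-K+|\mathring\II|^2\bigr)=\mathcal G(b,\alpha)
:=\Sc_{\sigma+b}-\frac{2\Delta_{\sigma+b}N}N+m\Bigl(\frac2N-n\Bigr).
\end{equation}
The operator \(\mathcal G\) involves neither \(\kappa\) nor \(r\).

Every symmetric tensor on \(\Sp^m\) can be written as
\begin{equation}\label{eq:york}
b=2(\bar\psi+\psi)\sigma+\Lie_Z\sigma+k,
\qquad \bar\psi\in\mathbb R,\quad \psi\perp\Y_0\oplus\Y_1,\quad \tr k=0,\quad\dv k=0 .
\end{equation}
The components \(\bar\psi,\psi,k\) are unique and depend boundedly on \(b\) in \(H^1\). Set
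\[
\mathcal W(b)=\int m(m-1)\,\psi\J\psi+\tfrac14|Dk|^2+\tfrac12|k|^2 .
\]
Since \(m\ge2\), this is comparable to \(\|\psi\|_{H^1}^2+\|k\|_{H^1}^2\).

\begin{lemma}\label{lem:leaf}
Let \(\epsilon=\|b\|_{C^2}+\|\alpha\|_{C^2}\) be small. Put \(\sS=\|b\|_{H^1}+\|\alpha\|_{H^1}\) and \(\chi=\alpha+(m-1)(\bar\psi+\psi)\), and define numbers \(a,d\) by
\[
|\Sp^m|_{\sigma+b}=\omega(1+a),\qquad \int_{\Sp^m}N\,dA_{\sigma+b}=\omega(1+a+d).
\]
Then \(\bar\psi^2\le C(a^2+\epsilon\,\sS^2)\), and \(\mathcal G(b,\alpha)=2\J\chi+\mathcal R\) with
\begin{equation}\label{eq:rem}
\|\mathcal R\|_{H^{-1}}\le C\epsilon\,\sS,\qquad
\Bigl|\int\mathcal R\,Y\Bigr|\le C\,\sS^2\|Y\|_{C^1}\quad\text{for all }Y\in C^1 .
\end{equation}
Moreover,
\begin{equation}\label{eq:leaf}
\int_{\Sp^m}\mathcal G\,dA_{\sigma+b}
=-2\omega\bigl((m-1)a+md\bigr)-\mathcal W(b)
+O\bigl(a^2+\epsilon\,\sS^2+\sS\,\|\J\chi\|_{H^{-1}}\bigr).
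\end{equation}
\end{lemma}

\begin{proof}
The first claim follows from \(a=m\bar\psi+O(\sS^2)\). The linearization of \(\Sc_{\sigma+b}\) is \(2(m-1)\J(\bar\psi+\psi)\), and that of the other terms of \(\mathcal G\) is \(2\J\alpha\). With \(u=(b,\alpha)\), the remainder has the form
\[
\mathcal R=F(u)*D^2u+O(|u|^2+|Du|^2),
\]
where \(F\) is smooth and \(F(0)=0\). One integration by parts gives \eqref{eq:rem}.

Using \(1/N=2-N+\alpha^2/N\), and taking gradients and area elements with respect to \(\sigma+b\), we obtain
\[
\int_{\Sp^m}\mathcal G\,dA=\int_{\Sp^m}\Bigl(\Sc_{\sigma+b}-2|\nabla\log N|^2+\frac{2m\alpha^2}N\Bigr)dA-m(m-1)\omega(1+a)-2m\omega d .
\]
By the second variation formula for the normalized total scalar curvature at \(\sigma\) (see \cite[Section~4.G]{Besse}),
\begin{align*}
\int_{\Sp^m}\Sc_{\sigma+b}\,dA&=m(m-1)\,\omega\,(1+a)^{\frac{m-2}m}\\
&\quad+\int\Bigl((m-1)(m-2)\,\psi\J\psi-\tfrac14|Dk|^2-\tfrac12|k|^2\Bigr)+O(\epsilon\,\sS^2).
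\end{align*}
The remainder has this size because, after one integration by parts, the integrand on the left is a smooth function of \((b,Db)\). The two terms containing \(N\) contribute \(-2\int\alpha\J\alpha+O(\epsilon\,\sS^2)\), and
\[
\int\alpha\J\alpha=(m-1)^2\int\psi\J\psi+O\bigl(\bar\psi^2+\sS\,\|\J\chi\|_{H^{-1}}\bigr).
\]
Since \(2(m-1)^2-(m-1)(m-2)=m(m-1)\), these identities add up to \eqref{eq:leaf}.
\end{proof}

\subsection{Reduction to constant mean curvature spheres}
Let \(\delta H_r(h)\) be the linearized mean curvature of \(S_r\). The functions \(f=c\) and \(f=sY\), \(Y\in\Y_1\), satisfy \(L^*f=0\). If \(\delta\Sc(h)=0\), then \eqref{eq:green} on the ball of radius \(r\) gives
\begin{equation}\label{eq:moments}
\int_{S_r}Y\,\delta H_r(h)=0\quad(Y\in\Y_1),\qquad
\int_{S_r}\Bigl(2c\,\delta H_r(h)+\frac1s\tr_{S_r}h\Bigr)=0 .
\end{equation}
For \(h\in\mathcal T_g\) this shows that \(\delta H(h)\perp\Y_0\oplus\Y_1\), so \(\eta_h\) is well defined.

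We say that \(h^*=2\alpha\,dr^2+s^2b\) is in \emph{normal form} if \(b=b(r)\), \(0\le r\le R\), is a smooth family of symmetric tensors on \(\Sp^m\) and
\begin{equation}\label{eq:normal}
b(0)=0,\qquad \int\tr b=0,\qquad \alpha=\frac s{2mc}\,\partial_r\tr b .
\end{equation}
The last condition means that \(\delta H_r(h^*)=0\) for all \(r\). Such a tensor is Lipschitz on \(B\) and smooth away from \(o\), so \(Q(h^*)\) is defined by \eqref{eq:bounded}.

\begin{lemma}\label{lem:gauge}
Every \(h\in\mathcal T_g\) can be written as \(h=h^*+\Lie_Xg\), where \(h^*\) is in normal form and \(X\in C^{1,1}\) is smooth away from \(o\).
\end{lemma}

\begin{proof}
Subtract from \(h\) the Lie derivative of \(g\) along a field that is linear in normal coordinates, so as to obtain a tensor \(h_1\) vanishing at \(o\). Then
\[
h_1=2\alpha_1\,dr^2+s\,(dr\otimes\vartheta+\vartheta\otimes dr)+s^2b_1 ,
\]
where \(\alpha_1,\vartheta,b_1\) are smooth on \([0,R]\times\Sp^m\) and vanish at \(r=0\). Hence
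\[
\delta H_r(h_1)=\tfrac12\partial_r\tr b_1-\frac{mc}s\,\alpha_1-\frac1s\dv_\sigma\vartheta
\]
is smooth on \([0,R]\times\Sp^m\). By \eqref{eq:moments} we can solve \(\J\xi=s^2\delta H_r(h_1)\) with \(\xi\perp\Y_1\), and \(\xi/s^2\) is smooth. Define vector fields \(W(r)\) on \(\Sp^m\) by
\[
\sigma(\partial_rW,\cdot)=\vartheta/s-D\xi/s^2,\qquad W(0)=0 .
\]
The Cartesian components of \(X_1=\xi\partial_r+W\) are \(r^2\) times smooth functions on \([0,R]\times\Sp^m\), so \(X_1\in C^{1,1}\). The tensor \(h^*=h_1-\Lie_{X_1}g\) has no mixed component, satisfies \(\delta H_r(h^*)=0\), and has
\(b=b_1-2(c/s)\xi\sigma-\Lie_W\sigma\), which vanishes at \(r=0\). Finally, fix \(r>0\) and replace \(X_1\) by a smooth field that agrees with it near \(S_r\). The second identity in \eqref{eq:moments} then gives \(\int\tr b(r)=0\).
\end{proof}

\begin{proposition}\label{prop:reduction}
Let \(h^*\) be in normal form. Then \(\delta\Sc(h^*)=2s^{-2}\J\bigl(\alpha+(m-1)\psi\bigr)\). If \(h=h^*+\Lie_Xg\) belongs to \(\mathcal T_g\), with \(X\in C^{1,1}\) smooth away from \(o\), then
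\begin{equation}\label{eq:split}
Q(h)=\mathcal E(h^*)-\frac1H\int_\Sigma\eta_h\,J\eta_h ,
\end{equation}
where
\begin{equation}\label{eq:E}
\mathcal E(h^*)=\frac1m\int_0^R\lambda\,e\,dr,\qquad
e(r)=s^{m-2}\,\mathcal W(b)+\frac{s^m}4\int|\partial_r\mathring b|^2 .
\end{equation}
\end{proposition}

\begin{proof}
Consider the metrics
\[
g_t=N_t^2\,dr^2+s^2(\sigma+tb),\qquad
N_t=1+\frac s{2mc}\,\partial_r\log\det(I+tb).
\]
By \eqref{eq:normal}, their velocity at \(t=0\) is \(h^*\). In \(g_t\), the sphere \(S_r\) has mean curvature exactly \(mc/s\), and \(|\mathring\II|^2=\frac14t^2|\partial_r\mathring b|^2+O(t^3)\). So \eqref{eq:G} applies. Since \(\bar\psi=0\), Lemma~\ref{lem:leaf} gives the formula for \(\delta\Sc(h^*)\).

Now assume \(h\in\mathcal T_g\), so that \(\delta\Sc(h^*)=0\). The second derivatives of \(g_t\) are \(O(1/r)\), and \(t\mapsto g_t\) is a smooth path in \(W^{2,p}\) for \(n/2<p<n\). The functional \(\mathcal F\) is smooth on metrics of this class and is stationary at \(g\). Hence
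\begin{equation}\label{eq:taylor}
\mathcal F(g_t)-\mathcal F(g)=\tfrac12t^2Q(h^*)+O(t^3).
\end{equation}
Write the area of \(S_r\) in \(g_t\) as \(A=\omega s^m(1+a)\). By \eqref{eq:normal}, \(a=O(t^2)\). The first variation of area gives \(\int_{S_r}N_t\,dA_{g_t}=\frac s{mc}\partial_rA\). Therefore \(d=\frac s{mc}\partial_ra\) in Lemma~\ref{lem:leaf} and, by \eqref{eq:lambda},
\[
V(g_t)-\frac{A(R)}H=-\frac1m\int_0^R\frac A{c^2}\,dr .
\]
For the pair \((tb,N_t-1)\) we have \(\J\chi=O(t^2)\). So \eqref{eq:G} and \eqref{eq:leaf} give
\[
\int_{S_r}(\Sc_{g_t}-K)\,dA_{g_t}=-\frac{2\omega}c\,\partial_r(s^{m-1}a)-t^2e(r)+O(t^3).
\]
As \(\Sc_{g_t}-K=O(t^2)\) in \(L^1\), replacing \(dV_g\) by \(dA_{g_t}dr\) in \(\mathcal F\) costs \(O(t^3)\). Thus
\[
\mathcal F(g_t)-\mathcal F(g)
=\frac\omega m\int_0^R\Bigl(\frac\lambda c\,\partial_r(s^{m-1}a)-\frac{s^ma}{c^2}\Bigr)dr
+\tfrac12t^2\mathcal E(h^*)+O(t^3).
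\]
By \eqref{eq:lambda}, the integrand is the derivative of \(\lambda s^{m-1}a/c\), which vanishes at both ends. Comparing with \eqref{eq:taylor}, we get \(Q(h^*)=\mathcal E(h^*)\).

Since \(\delta H_R(h^*)=0\), the function \(\eta=\langle X,\nu\rangle\) satisfies \(J\eta=\delta H(h)=J\eta_h\). Approximate \(X\) in \(H^2\) by smooth fields that agree with it near \(\Sigma\). Then \eqref{eq:lie}, applied to \(h\) and \(-X\), gives \(Q(h^*)=Q(h)+H^{-1}\int_\Sigma\eta_hJ\eta_h\). This is \eqref{eq:split}.
\end{proof}

\section{Proofs of Theorems~\ref{thm:saddle}--\ref{thm:comparison}}

We begin with a nonlinear version of Lemma~\ref{lem:gauge}. A nearby metric need not be foliated by constant mean curvature spheres. As in the reduction of Ye \cite{Ye91}, we allow an error in \(\Y_1\). Below, \(o(1)\) denotes a quantity that tends to zero, uniformly in \(r\), as \(\tilde g\to g\) in \(C^\infty\). We fix a norm \(|\cdot|\) on \(\Y_1\).

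\begin{lemma}\label{lem:foliation}
Let \(\tilde g\) be a metric on \(B\), close to \(g\), in which \(\Sigma\) has constant mean curvature \(\tilde H\). Define \(r_0=R+o(1)\) by \(\tilde H=mc(r_0)/s(r_0)\). Then there is a smooth family of embeddings \(F_r:\Sp^m\to B\), \(0<r\le r_0\), whose images foliate the complement of a point and end with \(\Sigma\), such that:
\begin{enumerate}
\item the mean curvature of \(F_r\) is \((mc+z)/s\), where \(z=z(r)\in\Y_1\), \(z(r_0)=0\), and \(|z|+|\partial_rz|=o(1)\);
\item the lapse satisfies \(N\perp\Y_1\), and the tangential part of \(\partial_rF_r\) has length \(o(1)\);
\item \(N-1\), \(s^{-2}F_r^*\tilde g-\sigma\) and \(s^2|\mathring\II|^2\) are \(o(1)\) in \(C^\infty(\Sp^m)\).
\end{enumerate}
\end{lemma}

\begin{proof}
Extend \(\tilde g-g\) to a slightly larger ball by a continuous linear extension operator, and fix a \(g\)-orthonormal frame near \(o\). For \(p\) near \(o\), \(r\le R_1\) with \(R_1\) slightly larger than \(R\), and small \(w\in C^{2,1/2}(\Sp^m)\) orthogonal to \(\Y_1\), consider
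\[
\theta\longmapsto\exp_p^g\bigl(r(1+w(\theta))\theta\bigr).
\]
We want \(s(r)\) times the \(\tilde g\)-mean curvature of this sphere to equal \(mc(r)+z\) with \(z\in\Y_1\). After rescaling, this is an equation for a graph over the unit sphere in the metric \((\exp_p^*\tilde g)_{ij}(rx)\). It therefore depends smoothly on \((p,r)\) up to \(r=0\). For \(\tilde g=g\) it is solved by \((w,z)=(0,0)\), and the linearization \((w,z)\mapsto\frac rs\J w-z\) is invertible, uniformly in \(r\). The implicit function theorem and elliptic regularity give a unique small solution. It is smooth in \((p,r,\theta)\), and it is \(o(1)\) together with all its derivatives.

If the centre moves along a curve \(p(r)\), the normal velocity of these spheres is
\[
N=N_0+\sum_ip_i'N_i,\qquad N_0=1+o(1),\quad N_i=\theta_i+o(1).
\]
The condition \(N\perp\Y_1\) is thus a smooth ordinary differential equation \(p'=v(p,r)\), with \(v=o(1)\). Solve it on \([0,r_0]\) with \(p(r_0)=o\). The boundary \(\Sigma\) is the graph with \(p=o\), \(r=r_0\), \(w\equiv R/r_0-1\) and \(z=0\), so by uniqueness it is the last sphere of the family. Since \(N>0\) and the spheres shrink to \(p(0)\), they foliate \(B\setminus\{p(0)\}\). The other properties hold with zero errors when \(\tilde g=g\), and follow by continuity.
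\end{proof}

\begin{proposition}\label{prop:mass}
In Lemma~\ref{lem:foliation}, assume also that \(\Sc_{\tilde g}\ge K\). Write the area of \(F_r\) as \(A(r)=\omega s^m(1+a)\), and put
\[
\mu=-s^{m-1}a,\qquad y=s^{m-1}|z| .
\]
There is \(\varepsilon_1>0\), depending only on \((B,g)\), such that \(\mu\ge\varepsilon_1y\) on \((0,r_0]\) whenever \(\tilde g\) is close enough to \(g\). If \(\mu(r_0)=0\), then \((B,\tilde g)\) is isometric to the geodesic ball of radius \(r_0\) in the space form.
\end{proposition}

\begin{proof}
Put \(\zeta=s^{1-m}\partial_r(s^mz)\in\Y_1\) and \(P=s^2(\Sc_{\tilde g}-K+|\mathring\II|^2)\). Then \(0\le P\le o(1)\) and \(|\zeta|=o(1)\). By Lemma~\ref{lem:foliation}, the mean curvature \(\mathcal H\) of the leaves satisfies
\[
s^2N\partial_\nu\mathcal H=-m+s\,\partial_rz-cz+o(1)|z|,\qquad
\tfrac nm s^2\mathcal H^2=nmc^2+2ncz+o(1)|z| .
\]

Fix \(r\). We use the slice theorem in the following form (see \cite{Ebin70,FM75}): a metric close to \(\sigma\) is pulled back, by a diffeomorphism close to the identity, to \(\sigma+b\) with \(b\) small and \(\dv_\sigma b=0\). Apply this to \(s^{-2}F_r^*\tilde g\), pull back \(P\) and \(N=1+\alpha\) by the same diffeomorphism, and use the notation of Lemma~\ref{lem:leaf}. Then \(\epsilon=o(1)\), the \(\Y_1\)-component of \(\alpha\) has size \(o(1)\sS\), and \eqref{eq:gauss} reads
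\begin{equation}\label{eq:P}
P=\mathcal G(b,\alpha)-2\zeta+o(1)\bigl(|\zeta|+|z|\bigr).
\end{equation}
Let \(\Pi=\int P\) and \(\Xi=\Pi+\sS^2+|\zeta|+|z|+|a|\).

We test \eqref{eq:P} in three ways. First, against \(\Y_1\). Since \(P\ge0\), \eqref{eq:rem} gives
\begin{equation}\label{eq:zeta}
|\zeta|\le C(\Pi+\sS^2)+o(1)|z| .
\end{equation}
Second, we project \eqref{eq:P} onto \(\Y_1^\perp\). By \eqref{eq:rem} and \(\|P\|_{L^2}^2\le o(1)\Pi\),
\begin{equation}\label{eq:chi}
\|\J\chi\|_{H^{-1}}^2\le o(1)\,\Xi .
\end{equation}
As \(\dv b=0\), the field \(Z\) in \eqref{eq:york} solves the elliptic system \(\dv\Lie_Z\sigma=-2\,d\psi\). Hence \(\|b\|_{H^1}^2\le C(\mathcal W(b)+\bar\psi^2)\). Also,
\(\|\alpha\|_{H^1}\le C\|\J\chi\|_{H^{-1}}+C\|b\|_{H^1}+o(1)\sS\). Therefore
\begin{equation}\label{eq:S}
\sS^2\le C\,\mathcal W(b)+o(1)\,\Xi .
\end{equation}
Third, we integrate \eqref{eq:P} against \(dA_{\sigma+b}\). Since \(\int z=0\), the first variation of area gives
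\begin{equation}\label{eq:lapse}
\int_{F_r}N\,dA=\frac s{mc}\,\partial_rA+o(1)\,s^m|z| ,
\end{equation}
that is, \(d=\frac s{mc}\partial_ra+o(1)|z|\). Using \(\int\zeta=0\), \eqref{eq:leaf} and \eqref{eq:chi}, we obtain
\[
\Pi+\mathcal W(b)=-2\omega\Bigl((m-1)a+\frac sc\,\partial_ra\Bigr)+o(1)\,\Xi
=\frac{2\omega}{c\,s^{m-2}}\,\partial_r\mu+o(1)\,\Xi .
\]
Combining this with \eqref{eq:zeta} and \eqref{eq:S}, we find \(\varepsilon_1>0\) such that
\[
\partial_r\mu\ge\varepsilon_1s^{m-2}\bigl(\Pi+\sS^2+|\zeta|\bigr)-o(1)\,\frac{|\mu|+y}s .
\]

The function \(y=|s^mz|/s\) is locally Lipschitz, and \(\partial_ry\le s^{m-2}|\zeta|-cy/s\) almost everywhere. Hence \(\Theta=\mu-\varepsilon_1y\) satisfies, for \(\tilde g\) close enough to \(g\),
\begin{equation}\label{eq:Theta}
\partial_r\Theta\ge\varepsilon_1s^{m-2}(\Pi+\sS^2)-\frac{|\Theta|}{2r}\qquad\text{for almost every }r .
\end{equation}
So \(r^{-1/2}\Theta\) is nondecreasing on every interval where it is negative. It tends to zero as \(r\to0\), because \(\Theta=O(r^{m-1})\). It follows that \(\Theta\ge0\).

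By \eqref{eq:Theta}, \(r^{1/2}\Theta\) is now nondecreasing. If \(\mu(r_0)=0\), then \(\Theta\equiv0\), and \(\Pi=\sS=0\) for almost every \(r\). Hence \(N\equiv1\), the leaves are umbilic, and almost every leaf is a round sphere of radius \(s\). Also \(\mu\equiv0\), so \(z\equiv0\). In normal coordinates along the foliation this gives \(\tilde g=dr^2+s^2\sigma\).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:saddle}}
\begin{proof}
\emph{Negative directions.} For \(\eta\in C^\infty(\Sigma)\), choose \(X\), depending linearly on \(\eta\), with \(X=\eta\nu\) on \(\Sigma\). Solve
\[
m\Delta u+Ku=0\quad\text{in }M,\qquad u=-\eta/\tau\quad\text{on }\Sigma .
\]
By \eqref{eq:conf} and \eqref{eq:umb}, \(h=2ug+\Lie_Xg\) belongs to \(\mathcal T_g\). We have
\(\|u\|_{H^1(M)}+\|\partial_\nu u\|_{H^{-1/2}(\Sigma)}\le C\|\eta\|_{H^{1/2}(\Sigma)}\).
So \eqref{eq:bounded} and \eqref{eq:lie} give
\[
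Q(h)\le-\int_\Sigma\frac{|\nabla_\Sigma\eta|^2}H+C\|\eta\|_{H^{1/2}(\Sigma)}^2 .
\]
The right side is negative definite on the span of all eigenfunctions of \(-\Delta_\Sigma\) with sufficiently large eigenvalue.

\emph{Positive directions.} On a small interior ball \(U\), choose a function \(\phi\) with \(d\phi\ne0\) and orthonormal one-forms \(\theta^1,\theta^2\) orthogonal to \(d\phi\). This is possible because \(n\ge3\). Let \(E\subset C_c^\infty(U)\) be any finite-dimensional space. For \(f\in E\) and \(j\in\mathbb N\), put
\[
T_j=f\cos(j\phi)\,(\theta^1\otimes\theta^1-\theta^2\otimes\theta^2).
\]
Then \(\tr T_j=0\), and \(T_j\) and \(\dv T_j\) are bounded as \(j\to\infty\). By \eqref{eq:lin}, \(\delta\Sc(T_j)\) is bounded in \(H^{-1}\). The solutions of \(2(m\Delta+K)u_j=\delta\Sc(T_j)\) with \(u_j|_\Sigma=0\) are therefore bounded in \(H^1\), and \(h_j=T_j+2u_jg\in\mathcal T_g\).

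For trace-free \(T\), the second variation of the scalar curvature (see \cite{FM75}) has the form
\begin{align*}
\frac{d^2}{dt^2}\Big|_{t=0}\Sc_{g+tT}&=\Delta|T|^2-\tfrac12|\nabla T|^2-\nabla_aT_{bl}\nabla_bT_{al}\\
&\quad+T*\nabla\dv T+\dv T*\dv T+{\rm Rm}*T*T .
\end{align*}
Take \(T=T_j\), multiply by \(\lambda\), and integrate by parts, commuting derivatives in the third term. All terms except the second are \(O(j)\). Together with \eqref{eq:bounded}, this gives
\[
j^{-2}Q(h_j)=\frac{j^{-2}}{4m}\int_M\lambda|\nabla T_j|^2+O(j^{-1})
\longrightarrow\frac1{4m}\int_M\lambda f^2|d\phi|^2 .
\]
These are quadratic forms in \(f\in E\), and the limit is positive definite. So for large \(j\), \(Q\) is positive definite on a subspace of \(\mathcal T_g\) of dimension \(\dim E\).

Finally, a local extremum of \(V\) would be a critical point at which \(Q\) is semidefinite.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ball}}
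\begin{proof}
By Lemma~\ref{lem:gauge} and Proposition~\ref{prop:reduction}, the quadratic form
\[
Q_+(h)=Q(h)+\frac1H\int_\Sigma\eta_hJ\eta_h
\]
equals \(\mathcal E(h^*)\ge0\). This is \eqref{eq:sharp}. If \(Q_+(h)=0\), then \(h\in\mathcal D_g\) by Proposition~\ref{prop:kernel}. Conversely, if \(h\in\mathcal D_g\), then \(\eta_h=0\), and \(h\) lies in the kernel of \(Q\) by \eqref{eq:lie}.

To prove \eqref{eq:inf}, put \(Y=-\eta/\tau\) and solve \(-\Delta_\sigma Z=Y\). Let \(p\) be smooth on \([0,R]\), with \(p=0\) on \([0,R/2]\) and \(p(R)=1\). Define \(\beta\) by
\[
\beta'=m\Bigl(p'+(m-1)\frac cs\,p\Bigr),\qquad \beta(0)=0,
\]
and set
\[
h^*=-2(m-1)\,pY\,dr^2+2s^2\bigl(pY\sigma+\beta D^2Z\bigr).
\]
Here \(\tr b=2(mp-\beta)Y\), so \eqref{eq:normal} holds. Also \(\psi=pY\), \(k=0\) and \(\alpha=-(m-1)\psi\), so \(\delta\Sc(h^*)=0\) by Proposition~\ref{prop:reduction}. Let \(X\) be a smooth field equal to \(\eta\nu-\beta(R)DZ\) on \(\Sigma\), where \(DZ\) is the \(\sigma\)-gradient. Then \(h=h^*+\Lie_Xg\) belongs to \(\mathcal T_g\), \(\eta_h=\eta\), and by \eqref{eq:E},
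\[
Q_+(h)\le C_\eta\int_{R/2}^R(R-r)\bigl(p^2+p'^2\bigr)\,dr .
\]
Choose \(p(r)=\varrho\bigl(j^{-1}\log\frac R{R-r}\bigr)\), where \(\varrho\) is smooth, vanishes on \([0,1]\) and equals \(1\) on \([2,\infty)\). The integral is then \(O(1/j)\). We obtain \(h_j\in\mathcal T_g\) with \(\eta_{h_j}=\eta\) and \(Q_+(h_j)\to0\), which proves \eqref{eq:inf}.

Suppose now that \(Q(h,\cdot)=0\) on \(\mathcal T_g\), and take \(h_j\) as above with \(\eta=\eta_h\). By the Cauchy--Schwarz inequality for \(Q_+\),
\[
0=Q(h,h_j)=Q_+(h,h_j)-\frac1H\int_\Sigma\eta_hJ\eta_h\longrightarrow-\frac1H\int_\Sigma\eta_hJ\eta_h .
\]
Hence \(\eta_h=0\). Then \(Q_+(h)=Q(h)=0\), and \(h\in\mathcal D_g\).
\end{proof}

\begin{remark}\label{rem:six}
On the Euclidean unit ball, take \(u=r^\ell Y\) with \(Y\in\Y_\ell\), \(\ell\ge2\), \(\int Y^2=1\), and let \(h=2ug+\Lie_Xg\) with \(X=-Y\nu\) on \(\Sigma\). Then
\[
\eta_h=-\frac\ell{\ell+m}Y,\qquad
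e(r)=\frac{m(m-1)\ell(\ell-1)(2\ell+m-1)}{\ell+m}\,r^{2\ell+m-2},
\]
and \eqref{eq:split} gives
\[
Q(h)=\frac{\ell(\ell-1)(n-2-2\ell)}{(n-1)(n+2\ell)} .
\]
For \(\ell=2\) this is negative exactly when \(n\le5\), which is the range of \cite{MT09}. By \eqref{eq:inf}, degree two still contains negative directions when \(n\ge6\). They are obtained by correcting the boundary metric in a thin layer instead of by a conformal factor.
\end{remark}

\subsection{Proof of Theorem~\ref{thm:comparison}}
\begin{proof}
By the area hypothesis and Proposition~\ref{prop:mass},
\[
s(R)^m=s(r_0)^m-s(r_0)\mu(r_0)\le s(r_0)^m .
\]
Hence \(r_0\ge R\), that is, \(\tilde H\le H\). If \(r_0=R\), then \(\mu(r_0)=0\) and \((B,\tilde g)\) is isometric to \((B,g)\).

Integrating \eqref{eq:lapse} and using \eqref{eq:lambda}, we get
\[
V(\tilde g)=\frac1m\int_0^{r_0}\frac{A(r_0)-A(r)}{c^2}\,dr+o(1)\int_0^{r_0}sy\,dr .
\]
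For the metric \(g\), the same identity holds with \(R\) in place of \(r_0\), with \(A=\omega s^m\), and with no error term. Since \(A(r_0)=\omega s(R)^m\), subtraction gives
\[
V(\tilde g)-V(g)\ge\int_0^R s\Bigl(\frac{\omega\mu}{mc^2}-o(1)y\Bigr)dr
+\int_R^{r_0}\Bigl(\frac{A(r_0)-A(r)}{mc^2}-o(1)|z|\Bigr)dr .
\]
The first integrand is nonnegative because \(\mu\ge\varepsilon_1y\). On \([R,r_0]\), the derivative \(\partial_rA\) is bounded below by a positive constant, and \(|z|\le o(1)(r_0-r)\) by Lemma~\ref{lem:foliation}. So the second integrand is at least a positive multiple of \(r_0-r\). Thus \(V(\tilde g)\ge V(g)\). Equality forces \(r_0=R\), and this case was treated above.
\end{proof}

\appendix

\section{The kernel of the reduced form}

\begin{proposition}\label{prop:kernel}
Let \(h=h^*+\Lie_Xg\in\mathcal T_g\) be as in Lemma~\ref{lem:gauge}. If \(\mathcal E(h^*)=0\), then \(h\in\mathcal D_g\).
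\end{proposition}

\begin{proof}
By \eqref{eq:E}, \(\partial_r\mathring b=0\) and \(\psi=0\). Since \(b(0)=0\) and \(\int\tr b=0\), it follows that \(b=2\varphi\sigma\) with \(\varphi(r)\in\Y_1\). By \eqref{eq:normal}, \(\alpha=(s/c)\partial_r\varphi\) also lies in \(\Y_1\). Put
\[
\xi=\int_0^r\alpha,\qquad \beta=-\int_0^r\frac\xi{s^2},\qquad X'=\xi\,\partial_r+D\beta .
\]
As \(D^2\beta=-\beta\sigma\), we have
\[
\Lie_{X'}g=2\alpha\,dr^2+2s^2\Bigl(\frac cs\,\xi-\beta\Bigr)\sigma .
\]
The function in parentheses vanishes at \(r=0\), and its \(r\)-derivative is \((c/s)\alpha=\partial_r\varphi\). So it equals \(\varphi\), and \(h=\Lie_Wg\) with \(W=X+X'\in C^{1,1}\). The field \(W\) is smooth at \(o\), by elliptic regularity for \(\dv\Lie_Wg=\dv h\).

Let \(W^\top\) be the tangential part of \(W\) along \(\Sigma\). The condition \(h|_{T\Sigma}=0\) reads
\[
\Lie_{W^\top}\gamma+2\tau^{-1}\langle W,\nu\rangle\gamma=0 .
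\]
Thus \(W^\top\) is a conformal Killing field of the round sphere \(\Sigma\), and it determines \(\langle W,\nu\rangle\). Since \(m\ge2\), the solutions of this equation form a space of dimension \(n(n+1)/2\). The Killing fields of the space form restrict injectively to solutions, and they form a space of the same dimension. Subtracting one of them from \(W\), we may assume that \(W|_\Sigma=0\). Hence \(h\in\mathcal D_g\).
\end{proof}

\end{document}
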